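\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\F}{{\mathbb F}}

\begin{document}

\title{Selection rules and degeneracies in the spectroscopy of cosmic topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multiply connected universe leaves anisotropic correlations in the Cosmic Microwave Background (CMB), and the Bipolar power spectrum (BiPS) records them without reference to orientation. It has been proposed that the BiPS classifies cosmic topology, with odd bipolar multipoles absent in Euclidean spaces and generically present in compact hyperbolic ones. We prove the exact selection rule, for every space of constant curvature and every observer. The odd multipoles vanish for all primordial spectra if and only if space is orientable and every geodesic loop through the observer closes without a corner. Hence they occur for every observer in every compact hyperbolic space and, contrary to earlier statements, in nine of the ten compact Euclidean spaces. We also show that the classification cannot be complete. Infinitely many pairs of non-homeomorphic compact hyperbolic universes have observers with the same angular power spectrum and the same BiPS, whatever the primordial spectrum and the transfer functions.
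\end{abstract}

\maketitle

\section{Introduction}

The Friedmann equations are local, and each of their solutions is shared by many universes that differ in global shape. The attempt to tell these apart by observation has a long history and remains active~\cite{ellis,lachieze,review}. Its main tool is the Cosmic Microwave Background (CMB). In a multiply connected space, the correlation between two directions on the sky receives a contribution from every topological image, and so depends on more than the angle between them~\cite{bps}. The orientation of this pattern is unknown. Hajian and Souradeep therefore introduced a rotationally invariant summary, the Bipolar power spectrum (BiPS) $\kappa_\ell$~\cite{hs}, and found that flat tori have $\kappa_\ell=0$ at odd $\ell$~\cite{hstorus}.

Souradeep~\cite{spec} proposed to use the BiPS as a spectroscopy of topology. That article states that the odd multipoles vanish whenever the Dirichlet domain (DD) of the observer has an even-fold axis and a mirror plane orthogonal to it, and that this covers all Euclidean and all single action spherical spaces. It expects odd multipoles to be generically present in compact hyperbolic spaces. The statement for compact flat spaces recurs in the study of symmetries by Joshi et al.~\cite{joshi}. Since then, covariance matrices have been computed for Euclidean and lens spaces~\cite{eskilt,lens}, and their parity is known to depend on the position of the observer~\cite{samandar}. These works treat particular families, or list the zeros that a symmetry forces. To our knowledge, no necessary and sufficient rule has been given, the hyperbolic expectation has not been proved, and it has not been decided whether the BiPS determines the topology. This article settles all three points. {\em The odd multipoles respond to corners and orientation reversals of geodesic loops, whatever the curvature, and the full BiPS can fail to separate different topologies.}

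Let $\M=\M^u/\Gamma$, where the universal cover $\M^u$ has curvature $K=0,1,-1$ and the discrete group of isometries $\Gamma$ acts freely. We assume neither compactness nor orientability. Place the observer at $o\in\M^u$. Call the identity and the antipodal map of $S^3$ {\em trivial}; both commute with rotations about $o$. The antipodal map is the only isometric involution without fixed points. So a non-trivial $\gamma\in\Gamma$ has $\gamma^2o\ne o$, and in particular $\gamma o$ is not the antipode of $o$. Let $d_\gamma=d(o,\gamma o)$, and let $u_\gamma\neq v_\gamma$ be the unit vectors at $o$ pointing to $\gamma o$ and $\gamma^{-1}o$. The segment from $o$ to $\gamma o$ projects to a geodesic loop that leaves along $u_\gamma$ and returns from the direction $v_\gamma$.

We call $\gamma$ {\em bent} if $u_\gamma\times v_\gamma\ne0$, so that its loop has a corner. Otherwise $v_\gamma=-u_\gamma$, and $\gamma$ slides a geodesic through $o$ along itself. It is then a screw motion (possibly without twist) or a glide reflection. Screw motions along a geodesic through $o$, together with the trivial elements, will be called {\em axial}. A {\em shell} is the finite set of non-trivial elements with a given value of $d_\gamma$. It is closed under inversion, and its members have distinct $v_\gamma$. Recall also that $\M$ is homogeneous exactly when every $\gamma$ is a Clifford translation, that is, moves all points equally far. The homogeneous spaces are the flat quotients by translations, the single action spherical spaces, and $H^3$ itself~\cite{wolf}.

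We adopt the usual model of linear scalar perturbations, in which the modes are uncorrelated and their variance $P(\lambda)$ depends only on the eigenvalue $\lambda$ of $-\nabla^2$. In polar coordinates about $o$, put
\begin{equation}
b_{lm}[f]=\lim_{r\to0}r^{-l}\int d\Omega\, f(r,\hat n)\,Y^*_{lm}(\hat n).
\end{equation}
The $(l,m)$ component of an eigenfunction is $b_{lm}\varphi_l(\lambda,r)$, where $\varphi_l\sim r^l$ is the regular radial solution. Each mode therefore contributes $\Delta_l(\lambda)b_{lm}$ to the CMB multipole $a_{lm}$. The real transfer function $\Delta_l$ may describe temperature or $E$ polarization, and may include the Doppler and integrated Sachs-Wolfe terms. Then
\begin{equation}
\langle a_{lm}a^*_{l'm'}\rangle=\int P\,\Delta_l\Delta_{l'}\,d\sigma_{lm,l'm'}(\lambda).
\end{equation}
For compact $\M$ with orthonormal eigenfunctions $f_j$, the measure is $\sigma_{lm,l'm'}=\sum_jb_{lm}[f_j]\,b_{l'm'}[f_j]^*\,\delta_{\lambda_j}$. In general the spectral theorem supplies a measure of polynomial growth, such that $\int h\,d\sigma_{lm,l'm'}$ results from applying $b_{lm}$ and the conjugate functional $\bar b_{l'm'}$ to the two arguments of the kernel of $h(-\nabla^2)$. It depends only on $\M$ and $o$.

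The bipolar coefficients and the BiPS are~\cite{hs}
\begin{eqnarray}
A^{\ell M}_{ll'}&=&\sum_{mm'}(-1)^{m'}{\cal C}^{\ell M}_{lml'-m'}\langle a_{lm}a^*_{l'm'}\rangle=\int P\,\Delta_l\Delta_{l'}\,d\sigma^{\ell M}_{ll'},\label{biposh}\\
\kappa_\ell&=&\sum_{l,l'\ge2}W_{ll'}\sum_M|A^{\ell M}_{ll'}|^2 .
\end{eqnarray}
Here ${\cal C}$ is a Clebsch-Gordan coefficient, $\sigma^{\ell M}_{ll'}$ is the corresponding combination of measures, and $W_{ll'}>0$ is a window. The monopole and dipole are left out. We say that the {\em line} $\ell$ is {\em absent} if $\sigma^{\ell M}_{ll'}=0$ for all $M$ and all $l,l'\ge2$, and {\em present} otherwise.

An absent line has $\kappa_\ell=0$ for every spectrum. Conversely, take a tilted family $P=\lambda^sP_0(\lambda)$ with $P_0>0$ on $\lambda>0$. Assume that eq.~(\ref{biposh}) converges absolutely for $s$ in an open interval, and that $\Delta_l\Delta_{l'}\ne0$ almost everywhere for $\sigma^{\ell M}_{ll'}$.\footnote{For the Sachs-Wolfe term $\Delta_l=\varphi_l(\lambda,R_*)/3$, this holds for all but countably many radii $R_*$ of last scattering. The zeros in $\lambda$ are isolated, so only the countably many atoms of the measures matter, and each atom excludes countably many $R_*$.} {\em Then a present line has $\kappa_\ell>0$ except at isolated values of the tilt $s$.} Indeed, $A^{\ell M}_{ll'}$ is analytic in a vertical strip of complex $s$. If its zeros accumulate in the interval, it vanishes on a vertical line. There it is the Fourier transform of a finite measure in $\ln\lambda$, so $\sigma^{\ell M}_{ll'}=0$ on $\lambda>0$. There is no atom at $\lambda=0$, because a constant has $b_{lm}=0$ for $l\geq1$.

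Our results are the following. None restricts the size of $\M$ relative to the horizon.

\begin{quote}
{\bf I.} {\em These three conditions are equivalent:

(a) Every odd line is absent.

(b) Every element of $\Gamma$ is axial; that is, $\M$ is orientable and no geodesic loop at the observer has a corner.

(c) $\M$ is homogeneous, or $\Gamma$ is generated by one screw motion along a geodesic through $o$.

If they fail, let $N$ be the size of any shell containing a non-axial element. Then every odd line $\ell\ge N(N+3)/2$ is present, already for $(l,l')=(2,\ell-2)$ or $(2,\ell-1)$.}

\medskip
{\bf II.} {\em If $\M$ is not homogeneous, then for all observers outside a set of measure zero, every line $\ell\ge1$ is present.}

\medskip
{\bf III.} {\em There are infinitely many pairs of compact orientable hyperbolic spaces with non-isomorphic fundamental groups, and an observer in each, for which all $C_l$ and all the sums $\sum_M|A^{\ell M}_{ll'}|^2$ agree, for every primordial spectrum and all transfer functions.}
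\end{quote}

A compact flat or hyperbolic space never has a cyclic group. So by I, all but finitely many odd lines are present for every observer in every compact hyperbolic space, and in every compact flat space other than the torus. Among spherical spaces, the odd lines are all absent only in the single action spaces and on the two core circles of the remaining lens spaces.

The proofs of I and II start from the method of images~\cite{selberg,bps}, which we use to isolate one shell. The idea of reading geodesic loops from spectral data at a point is familiar in geometry~\cite{wyman,wang}; here we need the directions of the loops as well as their lengths. Let $S(r)=r,\ \sin r,\ \sinh r$ for $K=0,1,-1$, let $c(r)=\int_0^rS$, and use coordinates $x=S(r)\hat n$ near $o$. For non-trivial $\gamma$, modulo multiples of $x\cdot x$ and $y\cdot y$,
\begin{equation}
c\big(d(x,\gamma y)\big)\equiv c(d_\gamma)-S(d_\gamma)\,(u_\gamma\cdot x+v_\gamma\cdot y)-x\cdot B_\gamma y .
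\label{dist}
\end{equation}
For $K=0$ this is the expansion of $|x-\gamma y|^2/2$, and $B_\gamma$ is the linear part of $\gamma$. For $K=\pm1$, realize $\M^u$ in the quadric $x_0^2+Kx\cdot x=1$. Then $c(d(x,y))=K(1-x_0y_0)-x\cdot y$ and $x_0\equiv y_0\equiv1$, which gives eq.~(\ref{dist}) with $B_\gamma$ the spatial block of the $4\times4$ matrix $\gamma$.

For smooth $F$ of compact support, the locally finite sum $\sum_\gamma F(c(d(x,\gamma y)))$ is the kernel on $\M$ of $h(-\nabla^2)$, where $h$ is the rapidly decreasing spherical transform of $F\circ c$. The functionals $b_{lm}$ extract the harmonic part of the Taylor term of degree $l$. This part is equivalent to the restriction of that term to the complex null cone $x\cdot x=0$. Hence the numbers $\int h\,d\sigma^{\ell M}_{ll'}$ are the spin-$\ell$ components of the Taylor term of bidegree $(l,l')$ of the image sum, restricted to null $x$ and $y$. Choose $F$ supported so near $c(d)$ that only the shell $d_\gamma=d$ contributes. By eq.~(\ref{dist}) that term is
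\begin{equation}
\sum_{j=0}^{\min(l,l')}\frac{(-1)^{l+l'-j}S(d)^{l+l'-2j}}{(l-j)!\,(l'-j)!\,j!}\,F^{(l+l'-j)}\big(c(d)\big)\,T^j_{ll'},
\end{equation}
where
\begin{equation}
T^j_{ll'}(x,y)=\sum_{d_\gamma=d}(u_\gamma\cdot x)^{l-j}(v_\gamma\cdot y)^{l'-j}(x\cdot B_\gamma y)^j .
\end{equation}
The derivatives of $F$ at $c(d)$ can be prescribed independently, so different shells and different $j$ cannot cancel.
\begin{quote}
(A) {\em If $\sigma^{\ell M}_{ll'}=0$ for all $M$, then the spin-$\ell$ part of $T^j_{ll'}$ vanishes for every shell and every $j$.}
\end{quote}

Two spin components are easy to compute. For $T$ of bidegree $(l,l')$, define on the null cone
\begin{equation}
\Pi_0T=T(x,x),\qquad \Pi_1T=x\cdot(\nabla_x\times\nabla_y)T\,\big|_{y=x}.
\end{equation}
Both maps commute with rotations and annihilate multiples of $x\cdot x$ and $y\cdot y$. Their values have pure spin $l+l'$ and $l+l'-1$, respectively. By Schur's lemma, a non-zero value shows that $T$ has a non-zero part of that spin. To rule out cancellation within a shell, we use the following fact.
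\begin{quote}
(B) {\em Take a non-empty set of at most $N$ pairwise non-parallel real unit vectors $v_i$, and quadratic forms $p_i$, none identically zero on the null cone. If $\ell\ge N(N+3)/2$, then $\sum_ip_i(x)(v_i\cdot x)^{\ell-2}$ is not identically zero on the cone.}
\end{quote}

The proof is the Wronskian argument used in Waring's problem for polynomials~\cite{newman}. Parametrize the cone by $x=(z_0^2-z_1^2,\ i(z_0^2+z_1^2),\ 2z_0z_1)$, so that each term is a non-zero binary form of degree $2\ell$. The quadratic $v_i\cdot x$ has discriminant $4$, and hence two distinct roots. Different $v_i$ share no root, since a vector orthogonal to both $v_i$ and $v_k$ is a multiple of the non-null vector $v_i\times v_k$. If the sum vanishes, choose a minimal linearly dependent set of $q+1$ terms, where $1\le q\le N-1$. Any $q$ of them form a basis of their span. Up to a constant, the Wronskian is the same for every basis, and it is a non-zero binary form of degree $q(2\ell-q+1)$. At each of the $2(q+1)$ roots one term vanishes to order at least $\ell-2$, so the Wronskian vanishes to order at least $\ell-q-1$. Thus
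\begin{equation}
2(q+1)(\ell-q-1)\le q(2\ell-q+1).
\end{equation}
This gives $2\ell\le q^2+5q+2\le N^2+3N-2$, a contradiction.

We can now prove the last assertion of I, and with it (a)$\Rightarrow$(b). Let $\ell\ge N(N+3)/2$ be odd. Since $N\ge2$, we have $\ell\ge5$. Suppose first that the shell has a bent member, with vectors $u_1,v_1$. Consider
\begin{eqnarray}
\Pi_0T^0_{2,\ell-2}&=&\sum_\gamma(u_\gamma\cdot x)^2\,(v_\gamma\cdot x)^{\ell-2},\label{p0}\\
\Pi_1T^0_{2,\ell-1}&=&2(\ell-1)\sum_\gamma(u_\gamma\cdot x)\,\big((u_\gamma\times v_\gamma)\cdot x\big)\,(v_\gamma\cdot x)^{\ell-2}.\label{p1}
\end{eqnarray}
Both have spin $\ell$. Collect the terms with parallel $v_\gamma$. If no member has $v_\gamma=-v_1$, the coefficient of $(v_1\cdot x)^{\ell-2}$ in eq.~(\ref{p0}) is $(u_1\cdot x)^2\ne0$. Otherwise exactly one member has vectors $u_2,-v_1$, and the coefficient is $(u_1\cdot x)^2-(u_2\cdot x)^2$. A product of non-zero linear forms does not vanish identically on the cone, so this is zero only if $u_2=\pm u_1$. In that case the coefficient in eq.~(\ref{p1}) is $4(\ell-1)(u_1\cdot x)((u_1\times v_1)\cdot x)\ne0$. By (B) one of the two sums is non-zero, and by (A) the line is present.

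If the shell has no bent member, it consists of axial elements and at least one glide reflection. A glide whose mirror has unit normal $e\perp u$ has
\begin{equation}
B=\big[1+(S'(d)-1)\,uu^T\big]-2ee^T .
\end{equation}
Group the terms of $T^1_{2,\ell-1}$ into pairs $\gamma,\gamma^{-1}$. An axial pair is invariant under rotations about $u$, and under a half-turn reversing $u$, which conjugates $\gamma$ to $\gamma^{-1}$. The contribution of the square bracket to a glide pair has the same invariance. {\em A quantity with this invariance has no odd spin} (compare~\cite{joshi}), because only $M=0$ survives about the axis $u$, and the half-turn multiplies that component by $(-1)^\ell$. What remains of each glide pair is $4(u\cdot x)(u\cdot y)^{\ell-2}(e\cdot x)(e\cdot y)$. Differentiation gives
\begin{equation}
\Pi_1T^1_{2,\ell-1}=4(3-\ell)\sum_{\rm glide\ pairs}(e\cdot x)\,\big((u\times e)\cdot x\big)\,(u\cdot x)^{\ell-2}.
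\end{equation}
Different pairs have non-parallel $u$, so (B) and (A) again show that the line is present.

The same invariance gives (b)$\Rightarrow$(a). The image sum for the heat kernel converges with all its derivatives. If every element is axial, each pair $\gamma,\gamma^{-1}$ and each trivial element contributes only even spins. Hence $\int e^{-\tau\lambda}d\sigma^{\ell M}_{ll'}=0$ for odd $\ell$ and all $\tau>0$. Uniqueness of the Laplace transform gives $\sigma^{\ell M}_{ll'}=0$.

It remains to compare (b) and (c). Clifford translations are axial at every point, and powers of an axial element are axial, so (c)$\Rightarrow$(b). Conversely, assume (b), and let $g\in\Gamma$ be a screw motion along a geodesic $E\ni o$ that is not a Clifford translation. For $K\le0$, $E$ is its only invariant geodesic. For $K=1$ there are exactly two, $E$ and its polar circle $E^\perp$, which $g$ turns through angles with different cosines. For any $\gamma\in\Gamma$ the conjugate $\gamma^{-1}g\gamma$ is axial, so $\gamma o$ lies on an invariant geodesic of $g$.

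Suppose that $\gamma o\in E^\perp$. Then $\gamma$ and $g\gamma$ are axial and move $o$ by $\pi/2$. Their squares both send $o$ to its antipode, and so are equal. It follows that $\gamma g\gamma^{-1}=g^{-1}$. Therefore $\gamma$ carries $E$ to $E^\perp$ and the two cosines agree, which is a contradiction. So the whole orbit of $o$ lies on $E$. Every element, being axial, then preserves $E$. A group acting freely and discretely by isometries of a line or a circle is cyclic. This completes the proof of I.

For II, consider the displacement functions $D_\gamma(p)=c(d(p,\gamma p))$, which are real analytic on $\M^u$. Some $D_g$ is not constant. The zero set of a non-zero analytic function has measure zero, and $\Gamma$ is countable. So for almost every $o$ we have $\nabla D_g(o)\ne0$, and $D_\gamma(o)=D_g(o)$ only when $D_\gamma=D_g$ identically. Setting $y=x$ in eq.~(\ref{dist}) gives $\nabla D_\gamma(o)=-S(d_\gamma)(u_\gamma+v_\gamma)$. Hence all $N$ members of the shell of $g$ have the same sum $w=u_\gamma+v_\gamma\ne0$.

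Let $\nu$ be the sum of unit masses at the points $(u_\gamma,v_\gamma)\in S^2\times S^2$ of this shell. By the addition theorem, its $(l,l')$ harmonic component corresponds to a non-zero multiple of $T^0_{ll'}$. Suppose that the line $\ell$ is absent. By (A), the spin-$\ell$ part $\nu_\ell$ then has only the finitely many components with $\min(l,l')\le1$ and $|l-l'|\le\ell$, so it is a continuous function. It is also a weighted average of rotated copies of $\nu$, so it is supported on the null set $|\hat n+\hat n'|=|w|$. Thus $\nu_\ell=0$. But the solid harmonic $|z|^\ell P_\ell(\hat w\cdot\hat z)$ of $z=\hat n+\hat n'$ has pure spin $\ell$, and its integral against $\nu$ is $N|w|^\ell\ne0$. This contradiction proves II.

We turn to III. Different spaces with the same Laplace spectrum are well known, both flat~\cite{doyle} and hyperbolic~\cite{reid}. The standard source is Sunada's method~\cite{sunada}, which uses two subgroups whose conjugates contain each group element equally often. Fan, Kong and Xi~\cite{fan} have given a version for spectral data at a point. Those data are linear in the spectral projectors, whereas the BiPS is quadratic and involves their derivatives of all orders. We therefore need two subgroups whose conjugates {\em by rotations about the observer} contain each {\em pair} of elements equally often. We obtain them from the two families of planes on the Klein quadric, a classical configuration known in design theory as a subspace trade~\cite{krotov}.

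Regard the field $U=\F_{16}$ as a four-dimensional space over $\F_2$. Let $V=\Lambda^2U$, and let $t$ be the map of $V$ induced by multiplication by a generator $\alpha$ of $\F_{16}^\times$. The eigenvalues of $t$ are $\alpha^{2^i+2^k}$, $0\le i<k\le3$, which are the primitive cube and fifth roots of unity. So
\begin{equation}
V\cong\F_2[t]/(f),\qquad f=(t^2+t+1)(t^4+t^3+t^2+t+1).
\end{equation}
Accordingly $V=V'\oplus V''\cong\F_4\oplus\F_{16}$, with $t$ of order $3$ on $V'$ and of order $5$ on $V''$. Fix a hyperplane $W\subset U$, and define the three-dimensional subspaces $L_1=1\wedge U$ and $L_2=\Lambda^2W$.
\begin{quote}
(C) {\em For all $a,b\in V$, the number $n_i(a,b)$ of $j\in{\mathbb Z}_{15}$ with $a,b\in t^jL_i$ is the same for $i=1,2$. However, no automorphism of $V$ that commutes with $t$ carries $L_1$ to $L_2$.}
\end{quote}

Multiplication by $\alpha$ permutes the $15$ non-zero vectors $z\in U$ cyclically. It does the same to the $15$ hyperplanes, which are the kernels of the forms ${\rm Tr}(z\,\cdot\,)$. The translates of $L_1$ and $L_2$ are thus all the spaces $z\wedge U$ and all the spaces $\Lambda^2W'$, with $W'$ a hyperplane. They contain only decomposable vectors, and non-zero decomposable vectors correspond bijectively to planes in $U$. Both counts are therefore $0$ if $a$ or $b$ is indecomposable, and $15$ if $a=b=0$. Otherwise $n_1$ counts the non-zero vectors common to the planes involved, and $n_2$ counts the hyperplanes containing them. Both are $3$ for a single plane, $1$ for two planes meeting in a line, and $0$ for two planes meeting only at the origin.

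For the second claim, the automorphisms commuting with $t$ form $\F_4^\times\times\F_{16}^\times$, and the powers of $t$ are those whose second entry is a fifth root of unity. Suppose such a $\beta$ carries $L_1$ to $L_2$. Since $3+4>6$, there is a non-zero $a\in L_1\cap V''$. Both $a$ and $\beta a$ are decomposable and fixed by $t^5$, so their planes are $\F_4$-lines in $U$. The powers of $\alpha$ permute these lines transitively, so $\beta a=t^ja$ for some $j$. Then $\beta=t^j$ on $V''$, and $\beta$ is a power of $t$. This is impossible, because the planes of a translate of $L_1$ span $U$, while those of $L_2$ span only $W$. So (C) holds.

To realize $V$ geometrically, take the two-bridge knot that bounds a linear plumbing of $14$ twisted bands, with Seifert matrix $\Sigma$ having diagonal $(3,1,\dots,1)$, ones just above the diagonal, and zeros elsewhere (see~\cite{burde} for the knot theory used here). With all diagonal entries equal to $1$, the tridiagonal determinant $\det(\Sigma-t\Sigma^T)$ of size $k$ is $e_k=(1-(-t)^{k+1})/(1+t)$, by induction. Our knot therefore has Alexander polynomial
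\begin{equation}
p(t)=e_{14}+2(1-t)e_{13}=\frac{3t^{15}-2t^{14}-2t+3}{t+1}.
\end{equation}
This is not monic, so the knot is not a torus knot. Every such two-bridge knot is hyperbolic~\cite{menasco}. By Thurston's Dehn surgery theorem~\cite{thurston,dunbar}, for large $n$ the sphere $S^3$ with cone angle $2\pi/n$ along the knot is a compact hyperbolic orbifold $H^3/G$, whose volume is bounded independently of $n$. Take $n$ to be a large multiple of $60$.

The group $G$ is generated by the conjugates of a rotation $\mu$ through $2\pi/n$, and every element of finite order is conjugate to a power of $\mu$. We place $o$ on the axis of $\mu$. The commutator subgroup $G'$ is torsion free, with $G/G'={\mathbb Z}_n$ generated by $\mu$; it is the fundamental group of the $n$-fold cyclic branched cover. Its abelianization $H_1$ is the module presented by $\Sigma-t\Sigma^T$ and $t^n=1$, where $t$ acts as conjugation by $\mu$.

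Modulo $2$, $p(t)=(t^{15}+1)/(t+1)$ is square-free and divisible by $f$. Since $15|n$, it follows that $H_1/(2,f)H_1\cong V$. Also $p(2)=21845$ is divisible by $5$, and $2^n=1$ in $\F_5$. So $H_1$ has a quotient $\F_5$ on which $t$ acts as $2$. Let $\phi:G'\to V$ and $\psi:G'\to\F_5$ be the resulting maps, which are jointly onto because their targets have coprime orders. The two universes are
\begin{equation}
\M_i=H^3/\Gamma_i,\qquad\Gamma_i=\phi^{-1}(L_i)\cap\ker\psi,\qquad i=1,2 .
\end{equation}
They are compact orientable manifolds, each a $40$-fold cover of $H^3/G'$. Their volume grows without bound with $n$, so there are infinitely many pairs.

To compare their skies, let $\Gamma_0=\ker\phi\cap\ker\psi$, which is normal in $G$. For $a\in V$ choose $g_a\in\ker\psi$ with $\phi(g_a)=a$. The kernels $\xi_i$ of $h(-\nabla^2)$ on $H^3/\Gamma_i$, lifted to $H^3$, satisfy
\begin{equation}
\xi_i(x,y)=\sum_{a\in L_i}\xi_0(x,g_ay),\qquad \xi_0(\mu^{-1}x,g_a\mu^{-1}y)=\xi_0(x,g_{ta}y).
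\end{equation}
The first identity is the image sum for a finite cover. The second holds because $\mu$ normalizes $\Gamma_0$. Suppose for the moment that $P$ has bounded support. The covariance matrix of $\M_i$ is then $C_i=\sum_{a\in L_i}C(a)$, where rotating the sky by $\mu$ turns $C(a)$ into $C(ta)$. For any rotationally invariant bilinear or sesquilinear form $Q$, averaging over the powers of $\mu$ gives
\begin{equation}
Q(C_i,C_i)=\frac1{15}\sum_{a,b\in V}n_i(a,b)\,Q\big(C(a),C(b)\big).
\label{twins}
\end{equation}
By (C) this is independent of $i$. Each sum $\sum_M|A^{\ell M}_{ll'}|^2$ has this form. Linear invariants such as $C_l$ are treated in the same way, with $n_i(a,a)$. A general $P$ follows by taking limits of the convergent mode sums.

Finally we show that $\Gamma_1\not\cong\Gamma_2$. We use the commensurator, as is customary for Sunada pairs~\cite{garoufalidis}. Only finitely many arithmetic hyperbolic 3-orbifolds have volume below a given bound~\cite{borel}, so $G$ is non-arithmetic for large $n$. By Margulis's theorem its commensurator $\widehat G$ in ${\rm Isom}\,H^3$ is then a lattice, and the covolumes of lattices have a positive lower bound~\cite{maclachlan}. Hence $[\widehat G:G]$ is bounded independently of $n$, and we may assume that it is less than $n$.

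For $g\in\widehat G$, some non-identity power of $g\mu g^{-1}$ then lies in $G$. Its axis is therefore a $G$-translate of the axis of $\mu$. Since $g\mu g^{-1}$ rotates through $2\pi/n$, it is conjugate by an element of $G$ to $\mu^{\pm1}$. This holds for all $g\in\widehat G$, and the conjugates of $\mu$ generate $G$. So $\widehat G$ normalizes $G$ and $G'$.

If $\Gamma_1\cong\Gamma_2$, Mostow rigidity~\cite{thurston} gives an isometry $g$ with $g\Gamma_1g^{-1}=\Gamma_2$, and necessarily $g\in\widehat G$. It induces an automorphism $\beta$ of $H_1$ with $\beta t\beta^{-1}=t^{\pm1}$. As $G'/\Gamma_i\cong{\mathbb Z}_2^3\times{\mathbb Z}_5$, each $\Gamma_i$ lies in exactly one subgroup of $G'$ of index $5$ and one of index $8$. So $g$ preserves $\ker\psi$ and carries $\phi^{-1}(L_1)$ to $\phi^{-1}(L_2)$. On $\F_5$ the map $\beta$ commutes with $t=2$, and $2\ne2^{-1}$, so the sign is $+$. Thus $\beta$ commutes with $t$, descends to $V$, and carries $L_1$ to $L_2$. This contradicts (C) and proves III.

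A small example shows where the DD criterion of~\cite{spec}, and the corresponding rule of~\cite{joshi}, break down. The half-turn space of side $L$ has the group
\begin{equation}
y\mapsto R^{k_3}y+L\,(k_1,k_2,k_3),\qquad R={\rm diag}(-1,-1,1),\quad k_i\in{\mathbb Z}.
\end{equation}
The images of the origin form a cubic lattice, so the DD is the same cube as for the cubic torus. The correlation function itself has a four-fold axis and three mirror planes. Yet the shell $d=\sqrt2L$ contains, besides four translations, eight bent elements. They have $u=(\epsilon,0,\delta)/\sqrt2$ and $v=(\epsilon,0,-\delta)/\sqrt2$ with $\epsilon,\delta=\pm1$, or the same with the first two coordinates exchanged. Eq.~(\ref{p1}) gives
\begin{equation}
\Pi_1T^0_{24}=-16\,x_1x_2x_3\,(x_1^2-x_2^2)\ne0 .
\end{equation}
So {\em the line $\ell=5$ is present, through the correlation of the quadrupole with $l'=4$}, although the cubic torus has no odd line at all. The symmetries do remove $\ell=1,3$, and they force $l+l'$ to be even. They do not remove all the coefficients with $l+l'+\ell$ odd, the type studied in other settings in~\cite{book}.

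These results concern exact ensemble averages on the full sky. They give no lower bound on the strength of a line, so whether it can be detected above cosmic variance remains a question for each model. The spaces in III are likewise not offered as fits to the data. Their degeneracy is, however, wider than the BiPS. Eq.~(\ref{twins}) covers every invariant quadratic in the joint temperature and polarization covariance. For Gaussian perturbations, the two skies therefore have the same orientation-averaged correlation functions through fifth order, including the trispectrum.

To summarize, the odd part of the BiPS obeys a dichotomy. Either all odd lines are absent, which happens only in homogeneous spaces and on the axis of a single screw motion, or all but finitely many are present. An odd line of topological origin would show that space is globally inhomogeneous, but would not give the sign of its curvature. A typical observer in such a space has every line. Even exact knowledge of all the lines, for all primordial spectra, does not always identify a compact hyperbolic universe.

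\begin{thebibliography}{99}
\bibitem{ellis} G. F. R. Ellis, Gen. Rel. Grav. {\bf 2}, 7 (1971).
\bibitem{lachieze} M. Lachi\`eze-Rey and J.-P. Luminet, Phys. Rep. {\bf 254}, 135 (1995).
\bibitem{review} C. J. Copi et al., {\it The Topology of the Universe}, arXiv:2606.24886.
\bibitem{bps} J. R. Bond, D. Pogosyan and T. Souradeep, Phys. Rev. D {\bf 62}, 043005 (2000).
\bibitem{hs} A. Hajian and T. Souradeep, Astrophys. J. Lett. {\bf 597}, L5 (2003).
\bibitem{hstorus} A. Hajian and T. Souradeep, {\it Statistical Isotropy of CMB and Cosmic Topology}, astro-ph/0301590.
\bibitem{spec} T. Souradeep, {\it Spectroscopy of Cosmic topology}, gr-qc/0609026.
\bibitem{joshi} N. Joshi, S. Jhingan, T. Souradeep and A. Hajian, {\it Bipolar Harmonic encoding of CMB correlation patterns}, arXiv:0912.3217, Sec.~III.
\bibitem{eskilt} J. R. Eskilt et al. (COMPACT), {\it Cosmic topology. Part IIa}, JCAP 03, 036 (2024).
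\bibitem{lens} M. Martin Barandiaran et al., {\it Cosmic topology. Part IId}, arXiv:2610.12418.
\bibitem{samandar} A. Samandar et al. (COMPACT), {\it Cosmic topology. Part IIIa}, arXiv:2407.09400.
\bibitem{wolf} J. A. Wolf, {\it Spaces of Constant Curvature}, 5th ed. (Publish or Perish).
\bibitem{selberg} A. Selberg, J. Indian Math. Soc. {\bf 20}, 47 (1956).
\bibitem{wyman} E. L. Wyman and Y. Xi, {\it Can you hear your location on a manifold?}, arXiv:2304.04659.
\bibitem{wang} F. Wang, E. L. Wyman and Y. Xi, {\it Surfaces in which every point sounds the same}, arXiv:2307.06224.
\bibitem{newman} D. J. Newman and M. Slater, J. Number Theory {\bf 11}, 477 (1979).
\bibitem{doyle} P. G. Doyle and J. P. Rossetti, {\it Tetra and Didi, the cosmic spectral twins}, math/0407422.
\bibitem{reid} A. W. Reid, Duke Math. J. {\bf 65}, 215 (1992).
\bibitem{sunada} T. Sunada, Ann. of Math. {\bf 121}, 169 (1985).
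\bibitem{fan} S. Fan, S.-L. Kong and Y. Xi, {\it Hidden symmetries and echolocation}, arXiv:2611.20007.
\bibitem{krotov} D. Krotov, {\it The minimum volume of subspace trades}, arXiv:1512.02592.
\bibitem{burde} G. Burde and H. Zieschang, {\it Knots}, 2nd ed. (de Gruyter, 2003).
\bibitem{menasco} W. Menasco, Topology {\bf 23}, 37 (1984).
\bibitem{thurston} W. P. Thurston, {\it The Geometry and Topology of Three-Manifolds}, lecture notes (Princeton, 1979).
\bibitem{dunbar} W. D. Dunbar and G. R. Meyerhoff, Indiana Univ. Math. J. {\bf 43}, 611 (1994).
\bibitem{garoufalidis} S. Garoufalidis and A. W. Reid, {\it Constructing 1-cusped isospectral non-isometric hyperbolic 3-manifolds}, arXiv:1509.05309.
\bibitem{borel} A. Borel, Ann. Scuola Norm. Sup. Pisa {\bf 8}, 1 (1981).
\bibitem{maclachlan} C. Maclachlan and A. W. Reid, {\it The Arithmetic of Hyperbolic 3-Manifolds} (Springer, 2003).
\bibitem{book} L. G. Book, M. Kamionkowski and T. Souradeep, Phys. Rev. D {\bf 85}, 023010 (2012).
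\end{thebibliography}

\end{document}
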